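\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RMlt}{RMlt}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}

\title{Free Bol loops are residually finite simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite subset of a free Bol loop of rank at least $2$ is
mapped injectively into some finite simple quotient, and that the same holds
for free Bol loops of exponent $2$. Hence each of these two varieties is
generated by its finite simple members. Every finite $2$-group embeds in the
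right multiplication group of a two-generator finite simple Bol loop of
exponent $2$. We also show that the number of simple Bol loops of exponent $2$
and order at most $n$ is $2^{n^{1+o(1)}}$, as is the number of all Bol loops of
order at most $n$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{(right) Bol loop} is a loop satisfying the identity
\[((xy)z)y=x((yz)y).\]
Groups and Moufang loops are examples. By M. W. Liebeck \cite{Liebeck}, a finite
simple Moufang loop is a group or a Paige loop, and for a long time no other
finite simple Bol loop was known. M. Aschbacher \cite{Asch} asked whether every
finite simple Bol loop satisfies the Moufang law, and whether every finite Bol
loop of exponent $2$ is solvable. Both answers are negative. G. P. Nagy obtained
simple Bol loops from exact factorizations of groups \cite{Nagy1}, and he
constructed an infinite family of finite simple Bol loops of exponent $2$
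\cite{Nagy2}. The smallest of these has order $96$ and was also found by
B. Baumeister and A. Stein \cite{BS1}.

These examples leave open how special the finite simple Bol loops are. In
particular, one may ask whether they satisfy some law weaker than the Moufang
law which fails in other Bol loops. For exponent $2$ there are reasons to expect
such a law. The right multiplication groups in \cite{Nagy2} are extensions of
elementary Abelian groups by $S_5$. Moreover, by \cite{BS2}, if $G$ is the right
multiplication group of any finite Bol loop of exponent $2$, then $G/O_2(G)$ is
a direct product of groups $PGL(2,q)$, with $q=9$ or $q\geq 5$ a Fermat prime.
Baumeister and Stein ask in \cite[Section 5.1]{BS2} whether $O_2(G)$ can be
controlled as well.

In this paper we show that no such law exists. We call a loop \emph{residually
finite simple} if each of its finite subsets is mapped injectively by some
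homomorphism onto a finite simple loop. Our main result is that \emph{free Bol
loops and free Bol loops of exponent $2$ are residually finite simple, provided
that the rank is at least $2$} (Theorems \ref{th:general} and \ref{th:exp2}).
This is the analogue of the theorem of R. A. Katz and W. Magnus \cite{KM} on
free groups. It follows that there are infinitely many finite simple Bol loops
of exponent $2$ on two generators, and the proof shows that the corresponding
groups $O_2(G)$ contain all finite $2$-groups. In the last section we count the
simple loops of exponent $2$. This gives a quantitative form to the opinion,
expressed in \cite{Nagy2}, that they cannot be classified.

To our knowledge, even residual finiteness was not known for either kind of free
loop. For free loops without further identities it is due to T. Evans
\cite{Evans}. A normal form for free Bol loops of exponent $2$ was given by
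A. Grishkov, M. Rasskazova and G. Souza dos Anjos \cite{GRS}; we do not use it.
We approximate free loops by adjoining involutions one at a time, an idea
familiar from the work of E. Rips, Y. Segev and K. Tent on sharply
$2$-transitive groups \cite{RST}. We separate elements by a version of the
Magnus embedding \cite{Magnus} and by completing partial permutations as
M. Hall did in \cite{Hall}. The simple quotients in the general case are exact
factorization loops in the sense of \cite{Nagy1}. Those of exponent $2$ are new
loops built from the loop of order $96$. The idea of destroying normal subloops
by exchanging some right multiplications comes from \cite[Section 5]{Nagy2}.

\section{Basic concepts}

For general notions of loop theory we refer to \cite{Bruck}. Permutations act on
the right. The maps $R_y:x\mapsto xy$ of a loop $Q$ generate its right
multiplication group $\RMlt(Q)$. A loop is a Bol loop if and only if $R_yR_zR_y$
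is a right multiplication for all $y,z$. In that case $R_y^{-1}=R_{y^{-1}}$ and
$x\backslash y=(x^{-1}(yx))x^{-1}$, so all loop words can be written with
products and inverses. A surjective loop homomorphism $\pi:Q\to\bar Q$ induces a
homomorphism $\RMlt(Q)\to\RMlt(\bar Q)$ with $R_y\mapsto R_{\pi(y)}$.

We use a permutation form of the Baer correspondence, in two versions. Let
$\Omega$ be a set of \emph{points} with a base point $o$. In the \emph{ordinary
case}, any two distinct points are called \emph{adjacent}. In the
\emph{bipartite case}, $\Omega$ is divided into two sides, and points are
adjacent if they lie on different sides. A \emph{system} $(G,\Omega,D)$ consists
of a group $G$ which acts transitively on $\Omega$ and preserves adjacency, and
a normal set $D$ of involutions of $G$ such that $xd$ is adjacent to $x$ for all
$x\in\Omega$, $d\in D$. The elements of $D$ are the \emph{reflections}. We put
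$D^1=D\cup\{1\}$ in the ordinary case and $D^1=D$ in the bipartite case. The
system is \emph{complete} if any two adjacent points are interchanged by exactly
one reflection.

A complete ordinary system defines a loop on $\Omega$ with unit $o$, where $R_y$
is the element of $D^1$ taking $o$ to $y$. As $D$ is a normal set, this is a Bol
loop of exponent $2$. Every Bol loop of exponent $2$ arises in this way from its
right multiplications.

A complete bipartite system with a distinguished reflection $\tau$ defines a
loop on the side of $o$. Here $R_y=d_y\tau$, where $d_y$ is the reflection
taking $o$ to $y\tau$. Since $(d\tau)(e\tau)(d\tau)=(d\tau e\tau d)\tau$, this
is a Bol loop. Every Bol loop $Q$ arises in this way: let $\Omega$ be the union
of two copies $Q,Q'$ of the loop, let $d_y$ interchange $x$ and $(xy)'$ for all
$x\in Q$, and put $\tau=d_1$.

Accordingly, $\mathcal V$ will denote the variety of Bol loops of exponent $2$
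in the ordinary case, and the variety of all Bol loops in the bipartite case. We
fix a prime $p$, with $p=2$ in the ordinary case.

\section{Extensions of systems}\label{sec:ext}

Let $(G,\Omega,D)$ be a finite system and $H$ the stabilizer of $o$. Let
$L\neq0$ be a finite vector space over a field $F$ of characteristic $p$. Choose
\emph{slopes} $\sigma_x\in\End_F(L)$, $x\in\Omega$, such that
$\sigma_x-\sigma_y$ is invertible for $x\neq y$. Then the subspaces
\[V_x=\{(v,\sigma_xv)\mid v\in L\},\qquad V_\infty=0\oplus L\]
of $V=L\oplus L$ are pairwise complementary. Let $M$ be the additive group of
all functions $G\to V$, and let $\tilde G=M\rtimes G$ be the wreath product.
Thus $(m,g)(m',g')=(m'',gg')$, where
\begin{equation}\label{eq:wreath}
m''(a)=m(a)+m'(ag).
\end{equation}
Put
\[M_x=\{m\mid m(a)\in V_{xa^{-1}}\text{ for all }a\},\qquad
W=\{m\mid m(a)\in V_\infty\text{ for all }a\}.\]
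Then $W$ is normal in $\tilde G$ and $g^{-1}M_xg=M_{xg}$. For $x\ne y$ we have
\begin{equation}\label{eq:complements}
M=M_x\oplus W=M_x\oplus M_y.
\end{equation}
Let $\tilde\Omega$ be the set of right cosets of $\tilde H=M_oH$, with base
point $\tilde o=\tilde H$. It maps onto $\Omega$, and the stabilizer in $M$ of a
point above $x$ is $M_x$. Let $\tilde D$ consist of all involutions above
elements of $D$, that is, of all $(m,d)$ with $d\in D$ and $m(ad)=-m(a)$ for all
$a$. In the ordinary case we add the elements of $W\setminus\{0\}$ to
$\tilde D$. The system $(\tilde G,\tilde\Omega,\tilde D)$ is called an
\emph{extension} of $(G,\Omega,D)$.

\begin{lemma}\label{lm:ext}
Let $d\in D^1$, and let $\tilde x,\tilde y$ be points above $x$ and $xd$. Then
exactly one element of $\tilde D^1$ above $d$ takes $\tilde x$ to $\tilde y$. In
particular, an extension of a complete system is complete. If $d\ne1$, the
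reflections above $d$ are conjugate under $M$.
\end{lemma}
\begin{proof}
For $d=1$ use \eqref{eq:complements}. Let $d\neq1$. We may assume that
$\tilde x=\tilde o$ and $\tilde y=\tilde H(m',d)$. The involution $(m,d)$ takes
$\tilde x$ to $\tilde y$ if and only if, for each pair $\{a,ad\}$,
\[m(a)\in m'(a)+V_{oa^{-1}}\quad\text{and}\quad m(a)\in -m'(ad)+V_{oda^{-1}}.\]
The two subspaces are complementary, so there is exactly one solution. The last
statement holds because $M$ is a free $\mathbb F_p\langle d\rangle$-module.
\end{proof}

\section{Residual finiteness}\label{sec:res}

Fix $k\geq2$ in the ordinary case and $k\geq3$ in the bipartite case. Let
$\Gamma_j$ be the free product of groups $\langle t_1\rangle,\ldots,\langle
t_j\rangle$ of order $2$. A \emph{chain} of length $n\geq k$ is a sequence of
subgroups $H_j\leq\Gamma_j$, $0\leq j\leq n$, obtained as follows. For $j\leq k$
we put $H_j=1$. For $j>k$ we choose $g_j\in\Gamma_{j-1}$ such that the cosets
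$H_{j-1}$ and $H_{j-1}g_j$ are adjacent, but are interchanged by no element of
$\Gamma_{j-1}$, and we put
\[h_j=t_jg_j^{-1},\qquad H_j=\langle H_{j-1},h_j\rangle.\]
We write $\Omega_j$ for the set of right cosets of $H_j$ in $\Gamma_j$. In the
bipartite case, its sides are given by the parity of word length. Note that
$g_j$ is then odd, so that $H_j$ consists of even words.

A \emph{representation} of the chain in a system $(G,\Omega,D)$ is a
homomorphism $\phi:\Gamma_n\to G$ such that $\phi(t_i)\in D^1$ for all $i$ and
$\phi(H_n)$ fixes $o$. The last condition says that $o\phi(t_i)=o\phi(g_i)$ for
$i>k$. In a complete system, therefore, the images of $t_1,\ldots,t_k$ can be
chosen freely in $D^1$, and they determine $\phi$. A \emph{lift} of $\phi$ is a
representation $\tilde\phi$ in an extension which projects to $\phi$. By Lemma
\ref{lm:ext}, any elements of $\tilde D^1$ above $\phi(t_1),\ldots,\phi(t_k)$
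determine a unique lift, whether or not the system is complete.

We first show that the values of a lift can be prescribed on suitable graphs.
Let $\phi$ be a representation in a finite system, and assume that
$\phi(t_i)\ne1$ for $i\leq j$. Consider the Cayley graph with vertex set $G$
which has, for each $i\leq j$ and each pair $\{a,a\phi(t_i)\}$, one edge of
\emph{level} $i$. The \emph{label} of the vertex $a$ is the point $oa^{-1}$. The
ends of an edge have different labels. For $\gamma\in\Gamma_j$, let $[a,\gamma]$
be the path from $a$ spelled by the reduced word $\gamma$. We also regard it as
a $1$-chain over $\mathbb F_p$. Both ends of $[a,h_i]$ have the same label.

A set $X$ of edges is \emph{closed} if, whenever $i>k$ and the edge $[a,t_i]$
belongs to $X$, all edges of $[a,h_i]$ belong to $X$. This is required for both
orientations of the edge. Since the additional edges have lower level, every
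finite set of edges lies in a finite closed set, also in the Cayley tree of
$\Gamma_j$. For closed $X$, let $U$ be the space of $1$-chains on $X$ and put
\[U_x=\langle\,[a,h_i]\mid i>k,\ [a,t_i]\in X,\ oa^{-1}=x\,\rangle\leq U.\]
The boundary of an element of $U_x$ is supported on vertices with label $x$.
Hence
\begin{equation}\label{eq:cycles}
U_x\cap U_y\text{ consists of cycles if }x\neq y.
\end{equation}
We call $X$ \emph{admissible} if it is closed and all these intersections are
zero.

Let $X$ be admissible and put $L=(U\otimes F)\oplus F^2$. If $F$ is large, there
are slopes with
\begin{equation}\label{eq:slopes}
\ker\sigma_x=U_x\otimes F\quad\text{for all }x\in\Omega.
\end{equation}
Indeed, the tuples $(\sigma_x)$ with $\sigma_xU_x=0$ form a vector space. In it,
each condition \eqref{eq:slopes} and each condition
$\det(\sigma_x-\sigma_y)\ne0$ defines a nonempty Zariski open set, the latter
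because $U_x\cap U_y=0$. We identify $U$ with a subspace of $L\oplus0$, so that
$V_x\cap U=U_x$. A lift $\tilde\phi(t_i)=(m_i,\phi(t_i))$ to the resulting
extension is \emph{adapted} to $X$ if
\begin{equation}\label{eq:adapted}
m_i(a)=[a,t_i]
\end{equation}
whenever $i\leq k$ and $[a,t_i]\in X$. Adapted lifts exist, and the values of
$m_1,\ldots,m_k$ on the edges outside $X$ are at our disposal.

\begin{lemma}\label{lm:adapted}
Let $\tilde\phi$ be adapted to $X$. If the path $[a,\gamma]$ lies in $X$ and
$\tilde\phi(\gamma)=(m,\phi(\gamma))$, then $m(a)=[a,\gamma]$.
\end{lemma}
\begin{proof}
By \eqref{eq:wreath} it suffices to prove \eqref{eq:adapted} for edges of $X$ of
level $i>k$. We use induction on $i$. Let $x,y$ be the labels of $a$ and
$a\phi(t_i)$, and put $v=m_i(a)-[a,t_i]$. By induction, the first component of
$\tilde\phi(h_i)$ has the value $v+[a,h_i]$ at $a$. This value lies in $V_x$
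because $\tilde\phi(h_i)\in\tilde H$. Thus $v\in V_x$. The opposite orientation
gives $-v\in V_y$, so $v=0$.
\end{proof}

In Section \ref{sec:exp2} we will need some freedom in the choice of lifts. A
nonempty class $\mathscr R$ of representations in finite systems is called
\emph{rich} if every $\phi\in\mathscr R$ has the following two properties.
\begin{enumerate}[(a)]
\item $\phi(t_i)\neq1$ for $i\leq k$.
\item If $X$ is admissible, and $X=\emptyset$ or $|\Omega|\geq4|X|+6$, then
$\mathscr R$ contains a lift of $\phi$ adapted to $X$.
\end{enumerate}
For example, take the complete system with two points and group of order $2$,
and map $t_1,\ldots,t_k$ to its reflection. The iterated lifts of this
representation form a rich class.

\begin{proposition}\label{pr:separate}
Let $\mathscr R$ be rich and $j\leq n$.
\begin{enumerate}[(i)]
\item If $1\neq\gamma\in\Gamma_j$, then every member of $\mathscr R$ has an
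iterated lift $\phi\in\mathscr R$ with $\phi(\gamma)\neq1$.
\item If $\gamma\in\Gamma_j\setminus H_j$, then every member of $\mathscr R$ has
an iterated lift $\phi\in\mathscr R$ with $o\phi(\gamma)\neq o$.
\item Only the identity of $\Gamma_j$ fixes two adjacent points of $\Omega_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
The inequalities in (i) and (ii) persist under lifting, so finitely many of them
can be arranged at once. By lifting with $X=\emptyset$ we can make $\Omega$ as
large as we like. Each set $X$ below has a size which is known in advance, so we
may assume the inequality in (b). We use induction on $j$, the case $j=0$ being
trivial.

(i) Put $t=t_j$. The claim for $\gamma=t$ follows from (a) if $j\le k$, and from
(ii) for $g_j\in\Gamma_{j-1}$ if $j>k$. So we may assume that $\phi(t_i)\ne1$
for all $i\leq j$. Up to conjugacy, the remaining elements to consider are
\[\gamma=w_1t\,w_2t\cdots w_lt,\qquad l\geq1,\quad 1\neq w_i\in\Gamma_{j-1}.\]
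We use induction on $l$. Let $Y_i$ be a finite closed subtree of the Cayley tree
of $\Gamma_{j-1}$ which contains $1$ and $w_i$, and also $g_j^{-1}$ and
$w_ig_j^{-1}$ if $j>k$. Put $a_i=\phi(w_1t\cdots w_{i-1}t)$. For $i<i'\leq l$
and vertices $y\in Y_i$, $y'\in Y_{i'}$, the element
$y^{-1}w_it\cdots w_{i'-1}t\,y'$ is nontrivial and has fewer than $l$
occurrences of $t$. After lifting we may therefore assume that the graphs
$a_i\phi(Y_i)$ are pairwise disjoint copies of the trees $Y_i$.

Suppose that still $\phi(\gamma)=1$. Let $X$ consist of these trees and the $l$
edges of level $j$ on the closed path $z=[1,\gamma]$. Then $X$ is closed,
$z\neq0$, and every cycle in $X$ is a multiple of $z$. If $X$ is admissible,
then $\tilde\phi(\gamma)\neq1$ for an adapted lift, by Lemma \ref{lm:adapted}.

If $X$ is not admissible, then $z\in U_x\cap U_y$ for some $x\neq y$, by
\eqref{eq:cycles}. It follows that $j>k$ and that each edge of level $j$ in $X$
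has ends labelled $x$ and $y$. Write $z$ as a linear combination of the
generators of $U_x$. For each edge of level $j$, exactly one generator $[a,h_j]$
contains it, and this generator has nonzero coefficient. We examine the equation
$\partial z=0$ on $\phi(Y_1)$, which we identify with $Y_1$. The edges of level
$j$ meet this tree in the vertices $v=1$ and $v=w_1$. Each of the two
contributes a nonzero multiple of $v$ if its label is $x$, and a nonzero
multiple of $vg_j^{-1}$ if its label is $y$. The generators of lower level
contribute multiples of differences $uh_i-u$ with $i<j$. Summing coefficients
over the left cosets of $H_{j-1}$, we find that
\[\alpha H_{j-1}=w_1\beta H_{j-1},\]
where $\alpha,\beta\in\{1,g_j^{-1}\}$ are determined by the labels of $1$ and
$w_1$. The same argument for $U_y$ gives the same equation with the other values
of both $\alpha$ and $\beta$. Hence $w_1$ stabilizes the pair
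$\{H_{j-1},H_{j-1}g_j\}$. It does not interchange these points, by the choice of
$g_j$. By (iii) for $j-1$ we get $w_1=1$, a contradiction.

(ii) Let $Y$ be a finite closed subtree of the Cayley tree of $\Gamma_j$
containing $1$ and $\gamma$. By (i) we may assume that $\phi(t_i)\ne1$ for
$i\leq j$ and that $\phi$ is injective on $Y$. Then $X=\phi(Y)$ is a tree, so it
is admissible by \eqref{eq:cycles}. Let $\tilde\phi$ be an adapted lift. If
$\tilde\phi(\gamma)\in\tilde H$, then $[1,\gamma]\in V_o\cap U=U_o$ by Lemma
\ref{lm:adapted}. Taking boundaries in $Y$, we see that $\gamma-1$ is a linear
combination of differences $uh_i-u$ with $i\le j$. This forces $\gamma\in H_j$.

(iii) Let $S$ be the pointwise stabilizer of two adjacent points. By (i) and
(ii), choose $\phi\in\mathscr R$ such that their images $x,y\in\Omega$ are
distinct and $\phi(t_i)\ne1$ for $i\leq j$. A lift of $\phi$ maps
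$S\cap\ker\phi$ into $M_x\cap M_y=0$. The same then holds for iterated lifts, so
$S\cap\ker\phi=1$ by (i). Thus $S$ is finite, and a nontrivial element of $S$
would be conjugate to some $t_i$. This is impossible, as $\phi(t_i)$ has no
fixed point.
\end{proof}

We now pass to loops. Let $B$ be the free loop of $\mathcal V$ on
$x_1,\ldots,x_k$ in the ordinary case, and on $x_2,\ldots,x_k$ in the bipartite
case. A representation $\phi$ in a complete system determines a homomorphism
$\phi_*$ from $B$ to the loop of the system. In the ordinary case we put
$\phi_*(x_i)=o\phi(t_i)$. In the bipartite case we take $\tau=\phi(t_1)$ and put
$\phi_*(x_i)=o\phi(t_it_1)$.

\begin{lemma}\label{lm:words}
\begin{enumerate}[(i)]
\item Let $B_0\subseteq B$ be finite. Every chain can be prolonged so that there
are elements $\gamma_u\in\Gamma_n$, $u\in B_0$, lying in distinct right cosets
of $H_n$, with $\phi_*(u)=o\phi(\gamma_u)$ for every representation $\phi$ in a
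complete system.
\item If $\phi(\Gamma_n)$ is transitive, then $\phi_*$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\epsilon=1$ in the ordinary case and $\epsilon=t_1$ in the bipartite case.

(i) We define $\gamma_u$ by induction on a word representing $u$, starting with
$\gamma_1=1$ and $\gamma_{x_i}=t_i\epsilon$. Suppose that $\gamma_v$ is known.
If $\gamma_v\epsilon\in H_n$, put $d=1$. Otherwise let $d$ be an element
interchanging $H_n$ and $H_n\gamma_v\epsilon$; if there is none, prolong the
chain with $g_{n+1}=\gamma_v\epsilon$ and take $d=t_{n+1}$. By Proposition
\ref{pr:separate}(iii), $d^2=1$, so $d$ is trivial or conjugate to some $t_i$.
Hence $\phi(d)\in D^1$, and $\phi(d\epsilon)$ is the right multiplication by
$\phi_*(v)$. We can put $\gamma_{uv}=\gamma_ud\epsilon$ and
$\gamma_{v^{-1}}=\epsilon d$. The representation in the system of $B$ itself
shows that distinct elements of $B_0$ give distinct cosets.

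(ii) By induction on $i$, each $\phi(t_i\epsilon)$ is the right multiplication
by an element of the subloop $\phi_*(B)$. So $\phi(\Gamma_n)$ preserves
$\phi_*(B)\cup\phi_*(B)\phi(\epsilon)$.
\end{proof}

A free loop of infinite rank retracts onto the subloop generated by any finite
set of its free generators. It is therefore enough to prove all residual
properties for finite rank.

\begin{theorem}\label{th:resp}
Free Bol loops are residually finite loops of $p$-power order, for every prime
$p$. Free Bol loops of exponent $2$ are residually finite loops of $2$-power
order.
\end{theorem}
\begin{proof}
In rank at most $1$ the loops are cyclic groups. Otherwise apply Lemma
\ref{lm:words}(i) and Proposition \ref{pr:separate}(ii) to the iterated lifts of
the two-point representation. The right multiplication groups of the resulting
loops are $p$-groups, so all their subloops have $p$-power order.
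\end{proof}

\section{Simple quotients of free Bol loops}

In this section we are in the bipartite case. We recall a special case of the
construction in \cite{Nagy1}. Let $A$ be a finite group of order greater than
$6$ with noncyclic Sylow $2$-subgroups, and let $\mathscr A=\Alt(A)$. We regard
$A$ as a regular subgroup of $\mathscr A$, and let $A_0$ be a point stabilizer
in $\mathscr A$. The group $(\mathscr A\times\mathscr A)\langle\tau\rangle$,
where $\tau$ interchanges the factors, acts on the right cosets of
$A\times A_0$. Take the elements $(g,g^{-1})\tau$ as reflections. Every right
coset of $A$ meets every left coset of $A_0$ in exactly one element, so this is
a complete system. Its loop is simple, because each nontrivial right
multiplication $(g,g^{-1})$ generates $\mathscr A\times\mathscr A$ as a normal
subgroup.

\begin{theorem}\label{th:general}
Every free Bol loop of rank at least $2$ is residually finite simple.
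\end{theorem}
\begin{proof}
Let $B_0\subseteq B$ be finite. Start a chain with $g_{k+1}=t_1t_2t_3$, so that
$H_n\ne1$, and prolong it as in Lemma \ref{lm:words}(i). Let $\Gamma^+$ be the
group of even words in $\Gamma_n$, and write $\gamma^*=t_1\gamma t_1$. The group
$\Gamma^+$ is free on the elements $y_i=t_it_1$, $2\leq i\leq n$. Since
$h_i=y_i\cdot t_1g_i^{-1}$, it is also free on
\[y_2,\ldots,y_k,\ h_{k+1},\ldots,h_n.\]
Let $\Omega'$ be the side of $\Omega_n$ containing $o'=H_nt_1$. By Proposition
\ref{pr:separate}(iii), $H_n$ acts freely on $\Omega'$. Write the elements
$h_i^*$ and $\gamma_u^*$, $u\in B_0$, as words in the above basis. Let
$Y\subseteq\Omega'$ be the finite set of points visited when these words are
applied to $o'$ letter by letter.

The free group $H_n$ has a proper normal subgroup $N$ of finite index such that
the points of $Y$ lie in distinct $N$-orbits. Put $A=(H_n/N)\times C_2^r$ with
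$r$ large, and let $\rho:H_n\to A\leq\mathscr A$ be the natural map. Sending the
$H_n$-orbits which meet $Y$ equivariantly to distinct cosets of $H_n/N$, we
identify $Y$ with a subset of $A$. Each of $y_2,\ldots,y_k$ induces a partial
injection of $Y$. Extend it first to a permutation of $Y$, and then to an even
permutation $\rho(y_i)$ of $A$. As $r$ is large, we can do this so that
$\rho(y_2)$ has a cycle outside $Y$ of prime length $q$, with
$|A|/2<q<|A|-|Y|-2$. This defines $\rho:\Gamma^+\to\mathscr A$. Its image is
transitive and contains a $q$-cycle. So the image is primitive, and it equals
$\mathscr A$ by Jordan's theorem.

Let $A_0$ be the stabilizer of $o'\in Y$. By the choice of $Y$, we have
$\rho(H_n^*)\leq A_0$, and the points $o'\rho(\gamma_u^*)=H_n\gamma_ut_1$ are
distinct. Therefore
\[\phi(t_1)=\tau,\qquad
\phi(\gamma)=(\rho(\gamma),\rho(\gamma^*))\quad(\gamma\in\Gamma^+)\]
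defines a representation in the system described above, and $\phi_*$ is
injective on $B_0$.

The group $\phi(\Gamma^+)$ projects onto both factors of
$\mathscr A\times\mathscr A$, so it is the whole product or the graph of an
automorphism. For $h\in H_n\setminus N$, the permutation $\rho(h)$ has no fixed
point, while $\rho(h^*)$ has one. Automorphisms of $\mathscr A$ preserve cycle
types, so the second case does not occur. By Lemma \ref{lm:words}(ii), $\phi_*$
is surjective.
\end{proof}

\section{Simple quotients of exponent 2}\label{sec:exp2}

From now on we are in the ordinary case. Let $Q_{96}$ be the simple Bol loop of
exponent $2$ and order $96$, and put $E=\RMlt(Q_{96})$. We need the following
facts from \cite[Section 3]{Nagy2}. The group $E$ has an elementary Abelian
normal subgroup $J$ of order $32$ with six orbits of length $16$, which we call
\emph{blocks}. The quotient $E/J\cong S_5$ acts on the blocks as $PGL(2,5)$. The
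set of right multiplications is $J_0\cup C$, where $J_0$ is a minimal normal
subgroup of $E$ of index $2$ in $J$, and $C$ is a single conjugacy class of
involutions which maps onto the ten transpositions. Put $J_1=J\setminus J_0$.
Both $J_0$ and $J_1$ are sharply transitive on each block.

Let $T_0$ be the system consisting of $S_5$, the six blocks and the ten
transpositions. It is not complete, since each pair of blocks is interchanged by
two transpositions. A \emph{tower} is a system $T=(G,\Omega,D)$ obtained from
$T_0$ by finitely many extensions. By \eqref{eq:complements}, $G$ acts
faithfully. It is a split extension of a $2$-group by $S_5$. We denote all
projections to $S_5$ and to the set of blocks by bars. The group
\[\mathscr G=\{(g,s)\in G\times E\mid\bar g=\bar s\}\]
acts faithfully and transitively on
$\{(x,y)\in\Omega\times Q_{96}\mid\bar x=\bar y\}$.

Let $M$ and $W$ be the modules of the last extension, with $M=W=0$ if $T=T_0$.
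Let $f:W\to\{0,1\}$ be a $G$-invariant function with $f(0)=0$, and extend it by
zero to $D^1$. Put
\[K_f=\{(d,c)\in\mathscr G\mid d\in D,\ c\in C\}\ \cup\
\{(d,s)\in\mathscr G\mid d\in D^1,\ s\in J_{f(d)}\}.\]
We call the elements of the first set \emph{outer}.

\begin{proposition}\label{pr:simple}
The set $K_f$ is the set of right multiplications of a Bol loop $Q(T,f)$ of
exponent $2$. If $|f^{-1}(1)|$ is odd, then $Q(T,f)$ is simple.
\end{proposition}
\begin{proof}
The set $K_f\setminus\{1\}$ is a normal set of involutions. Let $\bar d$ be a
transposition or the identity, and let $x,x'\in\Omega$ with
$\bar x\bar d=\bar x'$. By Lemma \ref{lm:ext}, exactly one $d\in D^1$ above
$\bar d$ takes $x$ to $x'$. Now consider points $(x,y)$ and $(x',y')$. If
$\bar y\neq\bar y'$, then $y$ and $y'$ determine $c\in C$, and $\bar c$
determines $d$. If $\bar y=\bar y'$, then $x$ and $x'$ determine $d$ with
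$\bar d=1$, and exactly one $s\in J_{f(d)}$ takes $y$ to $y'$. So we have a
complete system.

The splitting of $G$ embeds $E$ in $\mathscr G$ and, since $f(0)=0$, it embeds
$Q_{96}$ in $Q=Q(T,f)$. By Lemma \ref{lm:ext}, every outer element is conjugate
to one in $E$. So the outer elements form a single class of $\mathscr G$.

Assume that $|f^{-1}(1)|$ is odd. Let $\pi$ be a homomorphism of $Q$ which is
not injective, and let $N$ be the kernel of the induced homomorphism of
$\RMlt(Q)=\langle K_f\rangle$. We claim that $\pi$ is trivial on $Q_{96}$.

There is a nontrivial element $(d,s)\in N\cap K_f$, and we may assume that
$d\in W$. Indeed, if $d\notin W$ then $d\notin M$, so $d$ does not centralize
$W$. Taking a commutator with a suitable $(w,s')\in K_f$, $w\in W$, we get an
element $(w',s'')\in N$ with $0\ne w'\in W$. The element of $K_f$ which has the
same effect on the base point lies in $N$ and has first component $w'$.

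So let $1\ne(w,s)\in N\cap K_f$ with $w\in W$. Suppose that $w\neq0$. If
$f(v+w)\equiv f(v)+f(w)\pmod 2$ for all $v\in W$, then $f^{-1}(1)$ is a union of
cosets of $\langle w\rangle$ or has size $|W|/2$, so its size is even. Choose
$v$ for which the congruence fails, and let $\kappa=(v,s_1)\in K_f$. The element
$\kappa'\in K_f$ which has the same effect on the base point as $\kappa(w,s)$
has the form $(v+w,s_2)$. The loop elements corresponding to $\kappa$ and
$\kappa'$ have the same image under $\pi$. Hence $N$ contains
\[\kappa\kappa'(w,s)=(0,s_1s_2s),\qquad s_1s_2s\in J_1.\]
Thus, whether or not $w=0$, the group $N$ meets $J\leq E$ nontrivially. So $\pi$
is not injective on the simple loop $Q_{96}$, and the claim follows.

In particular, $N$ contains $C\subseteq E$. The stabilizer $\mathscr H$ of the
base point in $\mathscr G$ normalizes $K_f$, so it acts on $Q$ by automorphisms.
Applying the claim to the composites of $\pi$ with these automorphisms, we see
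that all $\mathscr H$-conjugates of $N$ contain $C$. As
$\mathscr G=\langle K_f\rangle\mathscr H$, the group $N$ contains all outer
elements. The kernel of $\pi$ is then a subloop containing at least five sixths
of $Q$, so it equals $Q$.
\end{proof}

It remains to make the maps from the free loop surjective. We start at the
bottom of the tower.

\begin{lemma}\label{lm:96}
There are $c_1,c_2\in C$ such that $c_1c_2$ has order $3$. The corresponding two
elements generate $Q_{96}$.
\end{lemma}
\begin{proof}
Two elements of $C$ above noncommuting transpositions generate a dihedral group
of order divisible by $3$, and this group contains the required pair. Let $Q'$
be the subloop generated, and let $E'\leq E$ be generated by its right
multiplications. The group $\langle\bar c_1,\bar c_2\rangle\cong S_3$ is regular
on the blocks. So $Q'$ meets each block in the same number $b$ of points, and
$b$ divides $16$. Each of the $15$ pairs of blocks is interchanged by a
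transposition in $\bar E'$. Hence $\bar E'$ contains at least five
transpositions, and it is $S_4$ or $S_5$. The $5b$ right multiplications of $Q'$
in $C$ are distributed equally over these transpositions. As $6\nmid5b$, we get
$\bar E'=S_5$ and $b\geq2$. Then $E'\cap J_0$ is a nontrivial normal subgroup of
$E=E'J$. Thus $J_0\leq E'$ and $b=16$.
\end{proof}

Next we choose generic slopes. Let $T=(G,\Omega,D)$ be a tower and $d\in D$ with
$\bar d\neq1$. Given slopes $\sigma_x$, we define operators $\Sigma_x$,
$\Delta_x$, $\Theta_x$ on the functions $u:G\to L$ by
\[(\Sigma_xu)(a)=\sigma_{xa^{-1}}u(a),\qquad
\Delta_x=\Sigma_x+\Sigma_{xd},\qquad\Theta_x=\Delta_x\Delta_o^{-1}.\]
They act on each value $u(a)$ separately. We write $\Theta_x(a)\in\End_F(L)$ for
the component of $\Theta_x$ at $a$; then $\Theta_x(ad)=\Theta_x(a)$. Let
$\Lambda$ be the $\mathbb F_2$-algebra generated by all $\Theta_x$, and let
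$L_a$ be $L$, regarded as a $\Lambda$-module through the components at $a$.

\begin{lemma}\label{lm:generic}
Let $X$ be admissible for a representation in $T$, with $|\Omega|\geq4|X|+6$.
Let $F=\mathbb F_{2^r}$ with $r$ sufficiently large. Then the slopes in
\eqref{eq:slopes} can be chosen so that $\Lambda$ induces $\End_F(L)$ on each
$L_a$, and $L_a\cong L_{a'}$ only if $a'\in\{a,ad\}$.
\end{lemma}
\begin{proof}
Write $e_x=\{x,xd\}$. We first note that only $1$ and $d$ stabilize all pairs
$e_x$. In $T_0$, such an element or its product with $d$ fixes at least four
points, and so is trivial. In an extension, we may assume by induction that the
element lies in $M$. It then preserves each fibre, so it fixes all points.

Regard $\theta_{x,a}=\tr\Theta_x(a)$ as a rational function on the space of
tuples $(\sigma_y)$ with $\sigma_yU_y=0$. Restrict it to block diagonal tuples
with a variable $1\times1$ block $s_y$, and with the remaining block fixed. Up
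to an additive constant, it becomes
\[s(e_xa^{-1})/s(e_oa^{-1}),\qquad\text{where }s(\{y,y'\})=s_y+s_{y'}.\]
Comparing orders of poles, we get $\theta_{x,a}\neq\theta_{x,a'}^{2^i}$ for all
$x\notin e_o$, all $a,a'$ and all $i>0$. If $a'\notin\{a,ad\}$, the first
paragraph also gives some $x\notin e_o$ with $\theta_{x,a}\ne\theta_{x,a'}$.

At most $2|X|$ points $y$ have $U_y\ne0$. So for each $a$, at least two pairs
$e_xa^{-1}\neq e_oa^{-1}$ carry unrestricted slopes. A full matrix algebra is
generated by two matrices. Hence the condition that the $\Theta_x(a)$ generate
$\End_F(L)$ over $F$ defines a nonempty open set.

We impose these conditions, the open conditions defining slopes with
\eqref{eq:slopes}, and the above inequalities between traces for $i\leq r/2$.
They all hold outside the zero set of one nonzero polynomial of degree
$O(2^{r/2})$. For large $r$ they can therefore be satisfied over $F$. Then each
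$\theta_{x,a}$ with $x\notin e_o$ generates the field $F$. Moreover, for
$a'\notin\{a,ad\}$ there is an $x$ such that $\theta_{x,a}$ and $\theta_{x,a'}$
are not Galois conjugate.

The image of $\Lambda$ in $\End_F(L_a)$ spans this algebra over $F$. So it is a
full matrix algebra of the same degree over a subfield of $F$, and this subfield
contains the traces of its elements. Hence the image is $\End_F(L_a)$. An
isomorphism $L_a\to L_{a'}$ would be semilinear over $F$, and would make all
$\theta_{x,a}$ conjugate to $\theta_{x,a'}$.
\end{proof}

Fix a chain. Let $\psi$ be its representation in the system of $Q_{96}$ with
$\psi(t_1)=c_1$ and $\psi(t_i)=c_2$ for $2\leq i\leq k$. Then $\bar\psi$ is a
representation in $T_0$. If $\phi$ is an iterated lift of $\bar\psi$ to a tower
$T$, then $(\phi,\psi)$ is a representation in the system of $Q(T,0)$. Let
$\mathscr R$ be the class of those $\phi$ for which
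$(\phi,\psi)_*:B\to Q(T,0)$ is surjective.

\begin{proposition}\label{pr:rich}
The class $\mathscr R$ is rich. The required lifts exist over all sufficiently
large finite fields $F$ of characteristic $2$.
\end{proposition}
\begin{proof}
Since $Q(T_0,0)=Q_{96}$, Lemma \ref{lm:96} gives $\bar\psi\in\mathscr R$.
Condition (a) is clear. Let $\phi\in\mathscr R$ be a representation in
$T=(G,\Omega,D)$, and let $X$ be as in (b). As $|\Omega|\geq6$, we have
$|\Omega|\geq4|X|+6$ in either case. Put $d=\phi(t_1)$ and form the extension
$\tilde T$ with the slopes of Lemma \ref{lm:generic}. In this proof, $M$ and $W$
belong to this extension.

Let $e$ be the order of $\phi(t_1t_2)$; it is a multiple of $3$. The group
$\langle D\rangle$ is transitive on $\Omega$, so each coset of it in $G$
contains a vertex $a$ which lies on no edge of $X$. Select one such vertex in
each coset. The paths $[a,(t_1t_2)^e]$ are disjoint simple cycles, and the value
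of $m_1$ on the first edge of each is at our disposal. Hence there is an adapted
lift $\tilde\phi$ such that
\begin{equation}\label{eq:m0}
m_0=\tilde\phi(t_1t_2)^e\in M\quad\text{satisfies}\quad m_0(a)\notin V_\infty
\end{equation}
for all selected $a$. We show that $\tilde\phi\in\mathscr R$.

Let $Q'$ be the image of $B$ in $Q(\tilde T,0)$, and let $G'$ be the group
generated by the right multiplications by elements of $Q'$. We identify $M$ with
$M\times1$ and put $M'=M\cap G'$, $W'=W\cap G'$. The natural homomorphism
$Q(\tilde T,0)\to Q(T,0)$ maps $Q'$ onto $Q(T,0)$, and its kernel corresponds to
$W$. So it suffices to prove that $W'=W$.

Write the elements of $M$ as pairs $(u,w)$ of functions $G\to L$. Identify $W$
with the space of second components, and let $P$ be the set of first components
of elements of $M'$. Since $\psi(t_1t_2)^e=1$, we have $m_0\in M'$. Put
$u^d(a)=u(ad)$, so that $(\Sigma_xu)^d=\Sigma_{xd}u^d$, and let
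\[Z=\{w+w^d\mid w\in W'\}\leq W'.\]
The reflection interchanging two points of $Q'$ lies in $G'$. We use this fact
twice.

First, let $m=(u,w)\in M'$, and let $\xi\in Q'$ lie above $x\in\Omega$. The
right multiplication taking $\xi$ to $\xi m$ is the component $w+\Sigma_xu$ of
$m$ in the decomposition $M=M_x\oplus W$. It lies in $W'$, so
\begin{equation}\label{eq:PW}
(\Sigma_x+\Sigma_y)P\subseteq W'\quad\text{for all }x,y\in\Omega.
\end{equation}
Second, let $w\in W'$, let $\xi$ be the base point, and put
$\delta=(\tilde\phi(t_1),c_1)\in G'$. The reflection taking $\xi w$ to
$\xi\delta$ is $m\delta$, where $m=m^d\in M'$ and $m+w\in M_o$. Thus
$m=(u,w+\Sigma_ou)$ with $u=u^d$ and $w+w^d=\Delta_ou$. Hence
\begin{equation}\label{eq:ZP}
\Delta_o^{-1}Z\subseteq P.
\end{equation}
For $u\in\Delta_o^{-1}Z$, the element $w=(\Sigma_o+\Sigma_x)u$ of $W'$ satisfies
\begin{equation}\label{eq:norm}
w+w^d=(\Delta_o+\Delta_x)u=(1+\Theta_x)\Delta_ou.
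\end{equation}
So $Z$ is a $\Lambda$-submodule of the space of $d$-invariant functions. By
Lemma \ref{lm:generic}, this space is the direct sum of pairwise nonisomorphic
simple modules, one for each pair $\{a,ad\}$.

Let $a$ be a selected vertex. By \eqref{eq:m0} there is $u\in P$ with
$u(a)\neq0$. Suppose that all elements of $Z$ vanish at $a$. Applying this to
$\Delta_ou\in W'$, we get $u(a)=u(ad)$. Applying it next to
$(\Sigma_o+\Sigma_x)u\in W'$, we see that every $\Theta_x(a)$ fixes the nonzero
vector $(\Delta_ou)(a)$. This contradicts Lemma \ref{lm:generic}. Therefore $Z$
contains all $d$-invariant functions supported on $\{a,ad\}$.

Let $u$ be such a function and $w=(\Sigma_o+\Sigma_x)u\in W'$. Adding an element
of $Z$ to $w$, we obtain an element of $W'$ which is supported on $\{a\}$ and,
by \eqref{eq:norm}, has the value $(1+\Theta_x(a))(\Delta_ou)(a)$ there. As $x$
and $u$ vary, these values span a nonzero $\Lambda$-submodule of $L_a$, that is,
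all of $L$. So $W'$ contains every function supported on a selected vertex.
Finally, $W'$ is invariant under $\langle D\rangle$, the image of $G'$ in $G$.
Thus $W'=W$.
\end{proof}

\begin{theorem}\label{th:exp2}
Every free Bol loop of exponent $2$ and rank at least $2$ is residually finite
simple.
\end{theorem}
\begin{proof}
Let $B_0\subseteq B$ be finite, and choose a chain as in Lemma
\ref{lm:words}(i). By Propositions \ref{pr:separate}(ii) and \ref{pr:rich},
there is $\phi\in\mathscr R$, in a tower $T$, for which the points
$o\phi(\gamma_u)$, $u\in B_0$, are distinct. Lift once more with $X=\emptyset$
and with $F$ large, and keep the notation. As $F$ grows, $|\mathscr G|$ is
bounded by a polynomial in $|F|$. So we may assume that
\[|V_\infty|-1>n+\log_2|\mathscr G|.\]

Start with the subgroup of $\mathscr G$ generated by the $n$ elements
$(\phi(t_i),\psi(t_i))$ of $K_0$. If the orbit of the base point contains an
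element whose right multiplication in $Q(T,0)$ is not in the subgroup, adjoin
this right multiplication, and repeat. After at most $\log_2|\mathscr G|$ steps
the orbit is a subloop containing the images of $x_1,\ldots,x_k$, so it is all
of $Q(T,0)$.

Choose a nonzero constant function $w_0\in W$ which is not the first component
of any element of $K_0$ used in this process. It is fixed by $G$. Let $f$ be the
characteristic function of $\{w_0\}$. By Proposition \ref{pr:simple}, $Q(T,f)$
is simple. All the elements used belong to $K_f$. Hence $(\phi,\psi)$ is also a
representation in the system of $Q(T,f)$, and the same process shows that the
resulting homomorphism $B\to Q(T,f)$ is surjective. It is injective on $B_0$ by
Lemma \ref{lm:words}(i).
\end{proof}

\begin{corollary}
A law which holds in all finite simple Bol loops holds in all Bol loops. A law
which holds in all finite simple Bol loops of exponent $2$ holds in all Bol
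loops of exponent $2$. \qed
\end{corollary}

\begin{corollary}\label{co:O2}
Every finite $2$-group embeds in $O_2(\RMlt(Q))$ for some finite simple Bol loop
$Q$ of exponent $2$ with two generators.
\end{corollary}
\begin{proof}
Take $k=2$ in the proof of Theorem \ref{th:exp2}. The tower can be chosen
arbitrarily high; let $S_5=G_0\leq G_1\leq\cdots\leq G$ be its groups. Put
$P_i=\{g\in G_i\mid(g,1)\in\RMlt(Q)\}$. This group embeds in $O_2(\RMlt(Q))$.
Let $c\in C$, and let $m$ be a function in the base group of $G_{i+1}$ with
support $\{1,\bar c\}$ and $m(1)=m(\bar c)$. Both $(m\bar c,c)$ and $(\bar c,c)$
are outer elements, so $m\in P_{i+1}$. The conjugates of $m$ by the elements of
$P_i$ have pairwise disjoint supports. Hence $P_{i+1}$ contains the regular
wreath product $C_2\wr P_i$. Every finite $2$-group embeds in an iterated wreath
product of this kind.
\end{proof}

\begin{remark}
Our loops contain $Q_{96}$ properly. So Corollary \ref{co:O2} does not settle
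the part of the question in \cite{BS2} which concerns minimal nonsolvable loops.
\end{remark}

\section{The number of simple Bol loops}

Let $b(n)$ be the number of isomorphism classes of Bol loops of order at most
$n$, and let $s(n)$ be the number of those which are simple of exponent $2$.

\begin{theorem}
There are constants $\alpha,\beta>0$ such that for all large $n$,
\[2^{\alpha n}\leq s(n)\leq b(n)\leq2^{\beta n\log^2n}.\]
\end{theorem}
\begin{proof}
Let $T$ be an extension of $T_0$ with $L=F=\mathbb F_{2^r}$, $r\geq3$. Then
$|W|=2^{120r}$, the loops $Q(T,f)$ have order $96|W|$, and
$|\mathscr G|=3840|W|^2$. There are at least $|W|/120$ orbits on $W$, and some
nonzero element is fixed. So at least $2^{|W|/120-2}$ functions $f$ satisfy the
simplicity condition of Proposition \ref{pr:simple}. An isomorphism
$Q(T,f)\to Q(T,f')$ induces a homomorphism $\langle K_f\rangle\to\mathscr G$
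which maps $K_f$ onto $K_{f'}$, and so determines $f'$. There are at most
$|\mathscr G|^{\log_2|\mathscr G|}$ such homomorphisms. Taking $r$ maximal with
$96|W|\leq n$ gives the lower bound.

For the upper bound, consider the complete bipartite system of a Bol loop of
order $n$. Suppose that a subgroup containing $\tau$ has $j\geq2$ orbits. At
least $j/2$ of them have at most $n/2$ points on each side, and each of these is
moved by at least half of the reflections. So some reflection moves at least
$j/4$ orbits, and adjoining it leaves at most $7j/8$ orbits. It follows that
$l=O(\log n)$ reflections generate a transitive group $G_0$. Label each
reflection $d$ by the point $od$. Since $(og)d=(o\,gdg^{-1})g$ for $g\in G_0$,
the loop is determined by the action of the $l$ generators on the points and, by
conjugation, on the labels. This leaves at most $(n!)^{2l}$ possibilities.
\end{proof}

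We have shown that the finite simple Bol loops cannot be distinguished from
arbitrary Bol loops by laws. We do not know whether their subloops are
restricted in some other way.

\begin{question}
Does every finite Bol loop embed in a finite simple Bol loop? If it has exponent
$2$, can the simple loop be chosen of exponent $2$?
\end{question}

\end{document}
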